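\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\Sol}{\mathcal S}
\newcommand{\FL}{\mathcal FL}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dt}{\partial_t}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

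\title[KdV and the Szeg\H{o} equation with very rough random data]
{The periodic KdV beyond variance blowup, and the cubic Szeg\H{o} equation with random data below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic KdV with random data $\sum g_n|n|^{-\al}e^{inx}$ in the range $\al\le-\frac34$, where the variance of the second iterate diverges. These data lie outside $H^{-5/4}(\T)$. For every such $\al$, we prove that the solutions with truncated data, multiplied by an explicit vanishing constant, converge in law as space-time distributions to the KdV flow of a white noise. The convergence is global in time and follows from a deterministic homogenization theorem for data that are unbounded in $H^{-1}(\T)$. For the cubic Szeg\H{o} equation, we prove that the solutions with truncated Gaussian data fail to converge in $C([0,T];H^s)$, in any gauge, for every $\al<\frac12$. Thus Gaussian randomization does not lower the deterministic Sobolev exponent $0$.
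\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Random data Cauchy theory and variance blowup}

Bourgain \cite{BO96} and Burq--Tzvetkov \cite{BT} showed that a dispersive equation may be solvable for almost all random data at a regularity that deterministic theory cannot reach. Oh \cite{OH} tested this principle on two equations on $\T=\R/2\pi\Z$. For KdV he constructed, without integrability, local solutions with Gaussian data slightly rougher than white noise. For the cubic Szeg\H{o} equation, which has no dispersion, he found that the second iterate is no smoother than the data. He left open whether random data can still produce solutions below the deterministic threshold.

For sufficiently rough data, the variance of the second iterate may diverge. This is called \emph{variance blowup}, and it cannot be removed by subtracting constants. For a KPZ equation with very rough noise, Hairer \cite{HA} multiplied the regularized noise by a vanishing constant and obtained a nontrivial limit in law. Li--Li--Oh--Tzvetkov \cite{LLOT} carried out this program for the BBM equation, and Li--Li--Liu--Oh--Tzvetkov \cite{LLLOT} for the quadratic wave equation on $\T^2$. In both cases the Duhamel integral gains regularity, and the limit solves an equation with a Gaussian forcing.

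In this paper we treat KdV, whose nonlinearity loses a derivative, in the whole range of variance blowup. The limiting equation has no forcing. Instead, a white noise appears in the initial condition. We then give a negative answer to the question on the Szeg\H{o} equation, at every negative regularity.

\subsection{Korteweg--de Vries equation}

Consider
\begin{equation}\label{KDV}
u_t+u_{xxx}+uu_x=0,\qquad x\in\T.
\end{equation}
Let $H^s_0$ be the space of real-valued elements of $H^s(\T)$ with mean zero. Kappeler--Topalov \cite{KT3} proved that the solution map extends continuously to
\[
\Sol:H^{-1}_0\longrightarrow C(\R;H^{-1}_0),
\]
and Killip--Vi\c{s}an \cite{KV} gave another proof. By Molinet \cite{MO2}, the exponent $-1$ is sharp. (On the line, see \cite{CCR} for Fourier--Lebesgue spaces with lower scaling.)

Let $\{g_n\}_{n\ge1}$ be independent complex Gaussians with $\E|g_n|^2=1$, let $g_{-n}=\cj{g_n}$, and put
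\begin{equation}\label{IV}
u_0^\omega=\sum_{n\neq0}\frac{g_n(\omega)}{|n|^\al}e^{inx}.
\end{equation}
This series is almost surely in $H^s$ exactly for $s<\al-\frac12$. For $\al=0$ it is the mean-zero \emph{white noise}. The variance of the second iterate diverges when $\al\le-\frac34$; see Subsection \ref{SS:over}. In this range we set
\begin{equation}\label{delta}
\dl_N=\Big(\sum_{n=1}^Nn^{-4-4\al}\Big)^{-\frac14}
\sim\begin{cases}(\log N)^{-\frac14},&\al=-\frac34,\\ N^{\al+\frac34},&\al<-\frac34.\end{cases}
\end{equation}
Let $\PP_N$ and $\PP_{\neq0}$ be the projections onto the frequencies $|n|\le N$ and $n\ne0$.

\begin{theorem}\label{THM:1}
Let $\al\le-\frac34$ and $\phi\in H_0^{-2/3}$. Let $u_N$ be the smooth solution of \eqref{KDV} with
\[
u_N|_{t=0}=\PP_N\phi+\dl_N\PP_Nu_0^\omega .
\]
Then $u_N$ converges in law in $H^{-6}_{\rm loc}(\R\times\T)$ to
\[
\Sol\big(\phi+\tfrac13\xi\big),
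\]
where $\xi$ is a mean-zero white noise. The convergence holds jointly with $\{g_n\}$, and $\xi$ is independent of $\{g_n\}$.

The same conclusion holds for any independent, identically distributed $\{g_n\}_{n\ge1}$ with a rotation invariant law, $\E|g_n|^2=1$ and $\E|g_n|^6<\infty$.
\end{theorem}

Take $\phi=0$. The initial data then tend to zero almost surely in $H^s$, $s<-\frac54$. The solutions tend to a nontrivial process, which is stationary in time by the invariance of white noise \cite{QV,OH2}.

Theorem \ref{THM:1} is a consequence of the following deterministic result. The function spaces are defined in Section \ref{SEC:2}.

\begin{theorem}\label{THM:2}
Let $2<p<\infty$, and let $\phi_n,b_n$ be smooth real functions with mean zero. Suppose that
\begin{enumerate}
\item[(i)] $b_n$ is bounded in $B^{-1/4}_{2,\infty}$ and tends to $0$ in $\FL^p$;
\item[(ii)] $\phi_n+\frac16\PP_{\neq0}(b_n^2)\to\phi_*$ in $H^{-2/3}$.
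\end{enumerate}
Then $\Sol(\phi_n+\dx b_n)\to\Sol(\phi_*)$ in $H^{-6}_{\rm loc}(\R\times\T)$.
\end{theorem}

The closest earlier work is that of Molinet \cite{MO1,MO2}. His ill-posedness proofs use the weak discontinuity of the Miura map along sequences bounded in $L^2$, and this is also the source of the correction in (ii). In Theorem \ref{THM:1}, however, $\|b_N\|_{L^2}$ grows like $N^{1/4}$, up to a logarithm. We control the Miura variable by the Fourier--Lebesgue theory of Kappeler--Molnar \cite{KM}. The KdV solution contains the square of this variable, which their topology does not control. Our main estimate, Proposition \ref{PROP:avg}, shows that the high frequency contribution to this square disappears after averaging in time.

\begin{remark}
Averaging in time is necessary. The limit in Theorem \ref{THM:1} does not start from $\phi$, so $\{u_N\}$ is not tight in $C([0,T];H^s)$ for any $T>0$ and $s\in\R$. The case $\phi=0$ also shows that KdV is probabilistically ill-posed for all $\al\le-\frac34$ in the sense of Oh--Tzvetkov \cite{OT}, since continuity at the origin fails.
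\end{remark}

\begin{remark}
Unlike \cite{OH}, we use complete integrability. We do not determine the limit of $u_N(t)$ at a fixed time $t\neq0$, and we do not treat the data without the factor $\dl_N$. The exponent $-6$ has not been optimized.
\end{remark}

\subsection{Cubic Szeg\H{o} equation}

Let $\Pi$ be the projection onto nonnegative frequencies. G\'erard--Grellier \cite{GG1} introduced the equation
\begin{equation}\label{SZ}
iu_t=\Pi(|u|^2u),\qquad x\in\T.
\end{equation}
With independent standard complex Gaussians $\{g_n\}_{n\ge0}$, let $u_N$ now denote the global solution of \eqref{SZ} with
\begin{equation}\label{IVSZ}
u_N|_{t=0}=\sum_{n=0}^Na_ng_ne^{inx},\qquad a_n=(1+n)^{-\al},\qquad\s_N=\sum_{n=0}^Na_n^2 .
\end{equation}
G\'erard--Pushnitski \cite{GP} extended the flow continuously to $\Pi(L^2)$. Hence $u_N$ converges almost surely when $\al>\frac12$. For $\al<\frac12$ the mass $\s_N\sim N^{1-2\al}$ diverges. One might hope that this only causes a fast rotation of the phase, which Wick ordering would remove. The next theorem shows that the modulus also changes.

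\begin{theorem}\label{THM:3}
\textup{(a)} Let $0<\al<\frac12$. There is a deterministic analytic function $\chi$ such that
\[
\E\sup_{|\tau|\le1/4}\big|\ft u_N(\tau/\s_N,0)-\chi(\tau)g_0\big|^2\longrightarrow0 .
\]
It satisfies $|\chi(\tau)|^2=1-\gamma\tau^4+O(\tau^6)$ with
\[
\gamma=\tfrac43\,P\big(\max(Y+Z,W)<X<Y+W\big)>0,
\]
where $X,Y,Z,W$ are independent with density $(1-2\al)x^{-2\al}$ on $[0,1]$.

\textup{(b)} Let $\al<\frac12$, and let $\theta_N(t),y_N(t)$ be any continuous real random processes. Then no subsequence of $e^{i\theta_N(t)}u_N(t,x+y_N(t))$ converges in law in $C([0,T];H^s)$, for any $T>0$ and $s\in\R$. No subsequence converges almost surely in such a space with a random $T>0$.
\end{theorem}

The exponent $\frac12$ is sharp by \cite{GP}. We make no claim about $\al=\frac12$, or about topologies that ignore an initial layer in time. The decay of $|\chi|$ first appears in the term of degree nine of the Picard series, so it cannot be seen from the second iterate studied in \cite{OH}.

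\medskip

Sections \ref{SEC:2} and \ref{SEC:3} contain notation and preliminary lemmata. Theorems \ref{THM:1} and \ref{THM:2} are proved in Section \ref{SEC:4}, and Theorem \ref{THM:3} in Section \ref{SEC:5}.

\section{Notation}\label{SEC:2}

An integral $\int f$ with no domain denotes the mean over $\T$, and $\ft f(k)=\int fe^{-ikx}$. A prime denotes $\dx$, and $\dx^{-1}$ is the primitive with mean zero. We write $\jb k=1+|k|$. The letters $K,L\ge1$ denote dyadic numbers. We set
\[
\|f\|_{\FL^p}=\|\ft f\,\|_{l^p},\qquad
\|f\|_{B^s_{2,\infty}}=\sup_KK^s\|\ft f\,\|_{l^2(K\le\jb n<2K)} .
\]
Recall that $\|f(\cdot+y)-f\|_{L^2}\lesssim|y|^{3/4}\|f\|_{B^{3/4}_{2,\infty}}$. Let $H^{-6}_T=H^{-6}((-T,T)\times\T)$. These spaces define the topology of $H^{-6}_{\rm loc}(\R\times\T)$.

We use the algebra $\A=L^\infty\cap H^{1/2}(\T)$ and the standard inequalities
\begin{equation}\label{alg}
\begin{gathered}
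\|f\|_\A\lesssim\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{1/2},\qquad
\Big|\int fg'\Big|\le\|f\|_{\dot H^{1/2}}\|g\|_{\dot H^{1/2}},\\
\|F(f)\|_{\dot H^{1/2}}\le\sup_{|z|\le\|f\|_{L^\infty}}|F'(z)|\;\|f\|_{\dot H^{1/2}} .
\end{gathered}
\end{equation}

\section{Basic lemmata}\label{SEC:3}

The substitution $u=-6q$ turns \eqref{KDV} into
\begin{equation}\label{KDVq}
q_t+q'''=6qq'.
\end{equation}
Let $q$ be smooth and real with mean zero. Write $-c$ for the lowest periodic eigenvalue of $-\dx^2+q$, and $e^\ell$ for its positive eigenfunction, normalized by $\int\ell=0$. With $r=\ell'$ we have
\[
q=r'+r^2-c,\qquad c=\int r^2 .
\]
If $q$ solves \eqref{KDVq}, then $c$ is constant, and Miura's identity shows that $r$ solves
\begin{equation}\label{mKDV}
r_t+r'''=6\Big(r^2-\int r^2\Big)r' .
\end{equation}

\begin{lemma}\label{LEM:mkdv}
Let $2<p<\infty$. Suppose that smooth real data $r_{0,n}$ converge in $\FL^p$ to some $r_0\in L^2$. Then, for every $T$, the solutions of \eqref{mKDV} converge in $C([-T,T];\FL^p)$ to a limit that depends only on $r_0$.
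\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{KM}, each real element of $\FL^p$ has a neighborhood $U$ and a time $T_0>0$ such that the smooth solution map of \eqref{mKDV} extends continuously to $U\to C([-T_0,T_0];\FL^p)$. By \cite{KT2}, it also extends continuously to $L^2\to C(\R;L^2)$. The two extensions agree, since both are limits of smooth solutions. The orbit of $r_0$ over $[-T,T]$ is compact in $\FL^p$. Cover it by finitely many such neighborhoods, and iterate with the smallest of their times $T_0$.
\end{proof}

\begin{lemma}\label{LEM:L4}
If $I$ is an interval with $|I|\le1$, then $\|e^{-t\dx^3}f\|_{L^4(I\times\T)}\lesssim|I|^{1/6}\|f\|_{L^2}$.
\end{lemma}

This follows from Bourgain's embedding $X^{0,1/3}\subset L^4$ \cite{BO93}, since a smooth cutoff to $I$ has $H^{1/3}(\R)$ norm $O(|I|^{1/6})$. By scaling, the estimate is uniform over circles of length comparable to $1$.

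\begin{lemma}\label{LEM:ground}
Let $q_n,b_n$ be smooth and real with mean zero. Suppose that $b_n$ satisfies \textup{(i)} of Theorem \ref{THM:2} and that
\[
V_n:=q_n-b_n'-\PP_{\neq0}(b_n^2)\longrightarrow V\quad\text{in }H^{-2/3}.
\]
Let $r_n$ be associated with $q_n$ as above. Then $r_n-b_n$ converges in $L^2$ to a mean-zero function $r$ with $r'+\PP_{\neq0}(r^2)=V$.
\end{lemma}

\begin{proof}
Put $B_n=\dx^{-1}b_n$. This sequence is bounded in $B^{3/4}_{2,\infty}$ and its Fourier coefficients tend to zero, so $B_n\to0$ in the algebra $H^{2/3}$. Hence $e^{2B_n}\to1$ uniformly and $e^{2B_n}V_n\to V$ in $H^{-2/3}$.

Write the positive ground state of $-\dx^2+q_n$, normalized in $L^2$, as $e^{B_n}\psi_n$. Then $\psi_n$ minimizes
\[
\mathcal Q_n(\psi)=\int e^{2B_n}(\psi'^2+V_n\psi^2)\quad\text{subject to}\quad\int e^{2B_n}\psi^2=1 .
\]
Let $\mathcal Q(\psi)=\int(\psi'^2+V\psi^2)$. We have
\[
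|\mathcal Q_n(\psi)-\mathcal Q(\psi)|\le o(1)\|\psi\|_{H^1}^2,\qquad
\mathcal Q(\psi)\ge\tfrac12\|\psi'\|_{L^2}^2-C\|\psi\|_{L^2}^2 .
\]
So $\psi_n$ is bounded in $H^1$ and is a minimizing sequence for the Rayleigh quotient of $\mathcal Q$. For $V\in H^{-1}$, the lowest periodic eigenvalue is simple and isolated, with a strictly positive eigenfunction $\psi$ \cite{KT1}. Therefore $\psi_n\to\psi$ in $H^1$, and $r_n-b_n=\psi_n'/\psi_n\to\psi'/\psi=:r$ in $L^2$. The equation for $r$ is the eigenvalue equation for $\psi$.
\end{proof}

As in Killip--Vi\c{s}an \cite{KV}, we work with the diagonal Green's function. Let $G_K(x)$ be the diagonal of the kernel of $(-\dx^2+q+c+K^2)^{-1}$ on $L^2(\R)$. It is smooth, positive and periodic. Define $v_K$ by
\[
e^{2v_K}=2KG_K .
\]
In this variable, the classical identities for $G_K$ read
\begin{align}
q+c&=v_K''+v_K'^2+K^2(e^{-4v_K}-1),\label{G1}\\
\dt v_K&=2(q-2c-2K^2)v_K'-q',\label{G2}
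\end{align}
where \eqref{G2} holds along solutions of \eqref{KDVq}. See \cite{KV} for large $K$; they extend to all $K>0$ by analyticity.

\begin{lemma}\label{LEM:green}
We have
\begin{equation}\label{G3}
e^{\pm2v_K(x)}\le\int_\R e^{\mp2(\ell(x+y)-\ell(x))}\,Ke^{-2K|y|}\,dy .
\end{equation}
If $\wt\ell,\wt v_K$ come from another potential, then
\begin{equation}\label{G4}
\|v_K-\wt v_K\|_{L^\infty}\le2\|\ell-\wt\ell\,\|_{L^\infty}.
\end{equation}
In particular, $\|v_K\|_{L^\infty}\le2\|\ell\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The number $1/G_K(x)$ is the minimum of the quadratic form of the operator over functions equal to $1$ at $x$. Dividing these functions by the ground state gives
\[
2Ke^{-2v_K(x)}=\min_{f(0)=1}\int_\R a\,(f'^2+K^2f^2)\,dy,\qquad a(y)=e^{2(\ell(x+y)-\ell(x))}.
\]
This implies \eqref{G4}. The trial function $f_0=e^{-K|y|}$ gives \eqref{G3} with the lower sign. For the upper sign, apply the Cauchy--Schwarz inequality with weight $a$ to the identity $2Kf(0)=\int_\R(f'f_0'+K^2ff_0)\,dy$.
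\end{proof}

\section{On the KdV equation}\label{SEC:4}

\subsection{Overview; the second iterate}\label{SS:over}

For $n=n_1+n_2$ we have $n^3-n_1^3-n_2^3=3nn_1n_2$. So the quadratic term of the Picard series for \eqref{KDV} has Fourier coefficients
\[
\frac{e^{in^3t}}6\sum_{n=n_1+n_2}\frac{e^{-3inn_1n_2t}-1}{n_1n_2}\,\ft u_0(n_1)\ft u_0(n_2),\qquad n\neq0 .
\]
For the data \eqref{IV}, the time average of the variance is infinite exactly when $\al\le-\frac34$. The term $-1$ contributes the free evolution of $\frac16\PP_{\ne0}(\dx^{-1}u_0)^2$, which is the correction in Theorem \ref{THM:2}. The other term has the same size but oscillates rapidly in time. We need to show that this oscillation persists for the full solution.

Put $h(v)=\int_0^v2(e^{-4z}-1)\sinh2z\,dz$, so that $h(v)=O(|v|^3)$ for bounded $v$. By \eqref{G1},
\begin{equation}\label{split}
\begin{gathered}
q=Q_K+U_K,\\
Q_K=v_K''+K^2\big(e^{-4v_K}-1-h(v_K)\big),\qquad U_K=v_K'^2-c+K^2h(v_K).
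\end{gathered}
\end{equation}
For fixed $K$, the term $Q_K$ depends continuously on $\ell\in L^\infty$ by \eqref{G4}. The term $U_K$ is a difference of quantities that are unbounded in our application.

\begin{proposition}\label{PROP:avg}
Let $q$ be a smooth mean-zero solution of \eqref{KDVq} with
\begin{equation}\label{hyp}
\|\ell(0)\|_{B^{3/4}_{2,\infty}}+\sup_{|t|\le T}\|\ell(t)\|_{L^\infty}\le R .
\end{equation}
Then $\|\PP_{\neq0}U_K\|_{H^{-6}_T}\le C(R,T)K^{-1/96}$.
\end{proposition}

The proof occupies the next two subsections. There $|t|\le T$, and implicit constants depend only on $R$ and $T$. The difficulty is that frequencies far above $K$ transport $v_K$ with a velocity for which we have no uniform bound. But they transport $v_K$ and $v_{2K}$ with the \emph{same} velocity. We therefore compare consecutive scales in coordinates that move with one of them.

\subsection{Estimates at a single scale}

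Substituting \eqref{G1} in \eqref{G2}, we find that $v=v_K$ solves
\[
v_t+v'''=2v'^3+6\big(K^2(e^{-4v}-1)-c\big)v' .
\]
Multiplication by $2\sinh2v$ gives
\[
\dt\cosh2v=\dx\big[-(\cosh2v)''+6(v'^2-c)\cosh2v+6K^2h(v)\big].
\]
Thus $m_K=\int\cosh2v_K\ge1$ is conserved. With $\rho_K=m_K^{-1}\cosh2v_K$, we have $\int\rho_K=1$ and
\begin{equation}\label{cons}
\dt\rho_K=\dx j_K,\qquad j_K=-\rho_K''+6\rho_K(v_K'^2-c)+6m_K^{-1}K^2h(v_K).
\end{equation}

When $K$ is fixed, the subscripts $1$ and $2$ stand for $K$ and $2K$. Set
\[
w=v_1-v_2,\qquad\Sigma=v_1+v_2,\qquad A=e^{\Sigma}w' .
\]
Subtracting \eqref{G1} at the two scales eliminates $q$ and $c$:
\begin{equation}\label{ell}
A'=e^\Sigma F,\qquad F=4K^2(e^{-4v_2}-1)-K^2(e^{-4v_1}-1).
\end{equation}

\begin{lemma}\label{LEM:size}
We have
\begin{gather}
\|v_K\|_{L^2}^2+\|\rho_K-1\|_{L^1}\lesssim K^{-3/2},\label{S1}\\
\|w\|_{H^1}\lesssim K^{1/4},\qquad\|A\|_\A\lesssim K^{3/4},\qquad\|v_K\|_\A\lesssim K^{-1/4}.\label{S2}
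\end{gather}
Moreover, for fixed $q$ and uniformly in $|t|\le T$,
\begin{equation}\label{S3}
\|U_K+c\|_{L^1}\to0,\qquad\int j_K\to-6c\qquad\text{as }K\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Add the two inequalities \eqref{G3} at $t=0$ and use \eqref{hyp}. This gives
\[
m_K-1\lesssim\int_\R|y|^{3/2}Ke^{-2K|y|}\,dy\lesssim K^{-3/2}.
\]
Since $m_K$ is conserved, \eqref{S1} follows.

By Lemma \ref{LEM:green}, $|v_K|\le2R$. Hence \eqref{ell} yields $\|A'\|_{L^2}\lesssim K^{5/4}$ and
\begin{equation}\label{energy}
\int e^\Sigma w'^2=-\int wA'\lesssim K^2\big(\|v_1\|_{L^2}^2+\|v_2\|_{L^2}^2\big)\lesssim K^{1/2}.
\end{equation}
With \eqref{alg}, this proves the first two bounds in \eqref{S2}, and also $\|w\|_\A\lesssim K^{-1/4}$. The third bound follows from $v_K=\sum_{L\ge K}(v_L-v_{2L})$.

Finally, $\ell$ is smooth and the kernel in \eqref{G3} is even, so $\|v_K\|_{L^\infty}=O_q(K^{-2})$. The first inequality in \eqref{energy}, summed over the scales $L\ge K$, then gives $\|v_K'\|_{L^2}=O_q(K^{-1})$. These two bounds imply \eqref{S3}.
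\end{proof}

The bounds \eqref{S2} alone would leave an error of size $O(1)$ at each scale. Dispersion gives a small gain. We obtain it from Strichartz estimates on short time intervals, in the manner of Koch--Tzvetkov \cite{KTz}. The change of variables below is the classical reciprocal transformation of KdV.

\begin{lemma}\label{LEM:disp}
We have $\int_{-T}^T\|v_K(t)\|_{L^\infty}\,dt\lesssim K^{-\frac14-\frac1{96}}$.
\end{lemma}

\begin{proof}
Let $\nu=2(q-2c-8K^2)$. By \eqref{G2}, $\dt e^{-2v_2}=\dx(\nu e^{-2v_2})$. So there is a function $y(t,x)$ with
\[
\dx y=e^{-2v_2},\qquad\dt y=\nu e^{-2v_2}.
\]
We use $(t,y)$ as coordinates. The period in $y$ is independent of $t$. Both this period and the Jacobian are comparable to $1$. The time derivative at fixed $y$ is $D=\dt-\nu\dx$, and $\dy=e^{2v_2}\dx$.

Equation \eqref{G2} gives $Dw=12K^2v_1'$. With $Z=e^{-2w}-1$, this and \eqref{ell} become
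\[
DZ=12K^2\dy e^{-2v_1},\qquad\dy^2e^w=e^{\Sigma+2v_2}F .
\]
Now $F=-12K^2v_1+16K^2w+O(K^2(v_1^2+v_2^2))$ and $2e^w=2-Z+O(w^2)$. Eliminating the term linear in $v_1$, we obtain
\begin{equation}\label{airy}
DZ+\dy^3Z-16K^2\dy Z=K^2\dy E+\dy^3\wt E,\qquad|E|+|\wt E|\lesssim v_1^2+v_2^2 .
\end{equation}
By Lemma \ref{LEM:size},
\[
\|Z\|_{L^2}\lesssim K^{-3/4},\qquad\|\dy Z\|_{L^2}\lesssim K^{1/4},\qquad\|E\|_{L^2}+\|\wt E\|_{L^2}\lesssim K^{-1}.
\]

Let $M=K^{1+1/48}$, and let $Z_{\le M}$ be the part of $Z$ with frequency at most $M$ in $y$. On an interval $I$ of length at most $\tau=M^{-3}K^{1/4}$, the same projection of the right side of \eqref{airy} has $L^1_IL^2_y$ norm $O(K^{-3/4})$. The term $16K^2\dy Z$ generates a translation. So Lemma \ref{LEM:L4} and Duhamel's formula give
\[
\|Z_{\le M}\|_{L^4_IL^4_y}\lesssim\tau^{1/6}K^{-3/4}.
\]
We sum the fourth powers over $O(\tau^{-1})$ intervals, and use Bernstein's inequality for $Z-Z_{\le M}$:
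\[
\|Z\|_{L^4_{[-T,T]}L^4_y}\lesssim\tau^{-1/12}K^{-3/4}+M^{-3/4}K^{1/4}\lesssim K^{-\frac12-\frac1{64}} .
\]
The same bound holds for $w$ in the original coordinates. Since $\|w\|_{L^\infty}\lesssim\|w\|_{L^4}^{2/3}\|w\|_{H^1}^{1/3}$, we get $\int_{-T}^T\|w\|_{L^\infty}dt\lesssim K^{-\frac14-\frac1{96}}$. Summation over the scales $L\ge K$ proves the lemma.
\end{proof}

\subsection{Averaging in time}

We now prove Proposition \ref{PROP:avg}. As in the div--curl lemma of Murat and Tartar, we combine two conservation laws. Set
\[
\J_K=\rho_2j_1-\rho_1j_2,\qquad\Theta_K=\dx^{-1}(\rho_K-1),\qquad\mu_K(t)=\|v_1\|_{L^\infty}+\|v_2\|_{L^\infty}.
\]
For $k\in\Z$, let $\Psi=e^{-ik(x+\Theta_2)}$. Note that $\Psi'=-ik\rho_2\Psi$.

\medskip
\noindent$\bullet$ {\bf Step 1:} comparison of $\J_K$ with $U_K-U_{2K}$. We claim that
\begin{equation}\label{C1}
\Big|\int\Psi\J_K-6\big(\ft U_K(k)-\ft U_{2K}(k)\big)\Big|\lesssim\jb k^2K^{1/4}\mu_K(t).
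\end{equation}
By \eqref{cons}, the constant $c$ cancels in $\J_K$:
\[
\J_K=6\rho_1\rho_2(v_1'^2-v_2'^2)+6K^2\Big(\frac{\rho_2}{m_1}h(v_1)-4\frac{\rho_1}{m_2}h(v_2)\Big)-(\rho_2\rho_1'-\rho_1\rho_2')' .
\]
By \eqref{alg} and \eqref{S2}, for $i=1,2$,
\begin{equation}\label{C2}
|m_i-1|+\|\rho_i-1\|_\A\lesssim K^{-1/4}\mu_K,\qquad\|\Psi-e^{-ikx}\|_\A\lesssim\jb k^2K^{-1/4}\mu_K .
\end{equation}
Also $\|\Psi\|_\A\lesssim\jb k$. Since $v_1'^2-v_2'^2=-A(e^{-\Sigma})'$, Lemma \ref{LEM:size} and \eqref{alg} give
\begin{equation}\label{C3}
\Big|\int f(v_1'^2-v_2'^2)\Big|\lesssim K^{1/2}\|f\|_\A,\qquad K^2\|h(v_i)\|_{L^1}\lesssim K^{1/4}.
\end{equation}
For the first term of $\J_K$, apply \eqref{C3} with $f=\rho_1\rho_2\Psi-e^{-ikx}$. For the second, use \eqref{C2} and the bound on $h(v_i)$. Together they produce $6(\ft U_K(k)-\ft U_{2K}(k))$, with the error in \eqref{C1}. The last term contributes
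\[
\Big|k\int\rho_2\Psi(\rho_2\rho_1'-\rho_1\rho_2')\Big|\lesssim\jb k^2K^{-1/4}\mu_K
\]
by \eqref{alg} and \eqref{C2}. This proves \eqref{C1}.

By Lemma \ref{LEM:disp}, the right side of \eqref{C1} has $L^1_t$ norm $O(\jb k^2K^{-1/96})$. From \eqref{C1} and \eqref{C3} we also record the crude bound
\begin{equation}\label{C4}
\Big|\int\Psi\J_K\Big|\lesssim\jb k^2K^{1/2}.
\end{equation}

\medskip
\noindent$\bullet$ {\bf Step 2:} the drift. Let $y_K(t)=\int_0^t\big(\int j_K\big)dt'$. We claim that
\begin{equation}\label{drift}
y_K=y_K^\flat+y_K^\sharp,\qquad\|y_K^\flat\|_{L^\infty_t}\lesssim K^{-3},\qquad\|\dt y_K^\sharp\|_{L^1_t}\lesssim K^{5/4}.
\end{equation}
Put $\beta_K=\int\Theta_2\rho_1=\int\Theta_2(\rho_1-1)$. By \eqref{S1}, $|\beta_K|\lesssim K^{-3}$. Since $\dt\Theta_2=j_2-\int j_2$, integration by parts gives
\[
\int j_K-\int j_{2K}=\int\J_K+\dt\beta_K .
\]
Integrate in time, insert \eqref{C1} with $k=0$, and sum over the scales $L\ge K$. The terms at infinity cancel by \eqref{S3}. We find
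\[
y_K(t)=\sum_{L\ge K}\big(\beta_L(t)-\beta_L(0)\big)+\int_0^t\Big(6\int U_K+\mathcal R_K\Big)dt',\qquad\|\mathcal R_K\|_{L^1_t}\lesssim1 .
\]
Let $y_K^\flat$ be the sum and $y_K^\sharp$ the integral. Since $q$ has mean zero,
\[
\Big|\int U_K\Big|=\Big|\int Q_K\Big|\lesssim K^2\|v_K\|_{L^2}\lesssim K^{5/4},
\]
and \eqref{drift} follows.

\medskip
\noindent$\bullet$ {\bf Step 3:} nonzero frequencies. Let $k\neq0$ and $\Phi=x+\Theta_2+y_{2K}$. Then $\dx\Phi=\rho_2$ and $\dt\Phi=j_2$. Define
\[
\Lambda(t)=\int e^{-ik\Phi}\rho_1=\int e^{-ik\Phi}(\rho_1-\rho_2).
\]
The second equality holds because $e^{-ik\Phi}\rho_2$ is the derivative of a periodic function. By \eqref{S1}, $|\Lambda|\lesssim K^{-3/2}$. By \eqref{cons},
\[
\dt\Lambda=ik\,e^{-iky_{2K}}\int\Psi\J_K .
\]
Let $\eta\in C_c^\infty(-T,T)$. Integration by parts and \eqref{drift} give
\[
\Big|\int_\R\eta\,e^{-iky^\flat_{2K}}\Big(\int\Psi\J_K\Big)dt\Big|
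=\frac1{|k|}\Big|\int_\R\dt\big(\eta e^{iky_{2K}^\sharp}\big)\Lambda\,dt\Big|
\lesssim K^{-1/4}\|\eta\|_{C^1}.
\]
By \eqref{C4} and \eqref{drift}, removing the factor $e^{-iky_{2K}^\flat}$ costs $O(\jb k^3K^{-5/2}\|\eta\|_{C^1})$. Hence Step 1 yields
\[
\Big|\int_\R\eta(t)\big(\ft U_K(t,k)-\ft U_{2K}(t,k)\big)dt\Big|\lesssim\jb k^3K^{-1/96}\|\eta\|_{C^1}.
\]
Summing over the scales $L\ge K$ and using \eqref{S3}, we get the same bound for $\int_\R\eta\,\ft U_K(t,k)\,dt$. Finally, every test function $f$ on $(-T,T)\times\T$ satisfies $\sum_k\jb k^3\|\ft f(\cdot,k)\|_{C^1}\lesssim\|f\|_{H^6}$. This proves Proposition \ref{PROP:avg}. \qed

\subsection{Convergence of the solutions}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Let $q_n=-\frac16\Sol(\phi_n+\dx b_n)$. Apply Lemma \ref{LEM:ground} to $q_n(0)$ and $-\frac16b_n$. By (ii), its hypothesis holds with $V=-\frac16\phi_*$. Thus $r_n(0)$ is bounded in $B^{-1/4}_{2,\infty}$ and converges in $\FL^p$ to some $r\in L^2$ with $r'+\PP_{\ne0}(r^2)=V$.

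Let $\wt q_n$ be the smooth solution of \eqref{KDVq} whose Miura variable at time zero is $\PP_nr$. Then $\wt q_n(0)\to V$ in $H^{-1}$, so $-6\wt q_n\to\Sol(\phi_*)$ in $C([-T,T];H^{-1})$.

The operator $\dx^{-1}$ maps mean-zero elements of $\FL^p$ boundedly into $L^\infty$. By Lemma \ref{LEM:mkdv}, $\ell_n$ and $\wt\ell_n$ therefore converge uniformly on $[-T,T]\times\T$ to the same limit. In particular, both sequences satisfy \eqref{hyp} with one value of $R$. From \eqref{split}, \eqref{G4} and Proposition \ref{PROP:avg},
\[
\|q_n-\wt q_n\|_{H^{-6}_T}\lesssim K^2\|\ell_n-\wt\ell_n\|_{L^\infty([-T,T]\times\T)}+K^{-1/96}.
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
We treat the general coefficients directly. Let $b_N=\dl_N\dx^{-1}\PP_Nu_0^\omega$ and $X_N=\PP_{\neq0}(b_N^2)$. Put $d_n=\dl_N|n|^{-1-\al}$ for $1\le|n|\le N$, and $d_n=0$ otherwise. Then $|\ft b_N(n)|=d_n|g_n|$. By \eqref{delta} and $\al\le-\frac34$,
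\begin{equation}\label{dn}
\sum_{n\in\Z}d_n^4=2,\qquad d_n\lesssim\jb n^{-1/4},\qquad\max_nd_n\to0 .
\end{equation}
It follows that $\E\|b_N\|_{\FL^6}^6\to0$. By the strong law of large numbers,
\[
\sup_N\|b_N\|_{B^{-1/4}_{2,\infty}}^2\lesssim\sup_KK^{-1}\sum_{n=1}^{2K}|g_n|^2<\infty\quad\text{a.s.}
\]

Next we show that $X_N\to2\xi$ in law in $H^{-2/3}$. By rotation invariance, the coefficients $\ft X_N(k)$, $k\ne0$, are centered and orthogonal, and
\[
\E|\ft X_N(k)|^2=2\sum_nd_n^2d_{k-n}^2+O\big(\max_nd_n^4\big).
\]
This is bounded in $k$ and $N$. Hence $X_N$ is bounded in $L^2(\Omega;H^{-3/5})$, and so it is tight in $H^{-2/3}$. The sequence $d_n^2$ is even and has total variation $O(\max_nd_n^2)$. Thus \eqref{dn} gives $\E|\ft X_N(k)|^2\to4$ for each $k\neq0$.

Let $f$ be a real trigonometric polynomial of degree $m$ with mean zero. Group the terms $\ft f(-k)\ft b_N(n)\ft b_N(k-n)$ of $\int fX_N$ according to $|n|$. We obtain a centered $2m$-dependent array, whose third absolute moments have sum $O(\sum d_n^6)=o(1)$. By the central limit theorem for such arrays, $\int fX_N$ converges to a centered Gaussian with variance $4\|f\|_{L^2}^2$. This proves $X_N\to2\xi$. Deleting finitely many $g_n$ changes $\int fX_N$ by $o(1)$ in $L^2(\Omega)$. So the convergence is joint with $\{g_n\}$, and the limit is independent of them.

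Thus $\phi_N^*=\PP_N\phi+\frac16X_N$ converges in law in $H^{-2/3}$ to $\phi+\frac13\xi$. Fix $R,T$ and a compact set $\mathcal K\subset H_0^{-2/3}$. Arguing by contradiction, Theorem \ref{THM:2} and the continuity of $\Sol$ show that
\[
\big\|\Sol(f+\dx b)-\Sol\big(f+\tfrac16\PP_{\neq0}(b^2)\big)\big\|_{H^{-6}_T}\to0\quad\text{as }\|b\|_{\FL^6}\to0,
\]
uniformly over smooth mean-zero $f,b$ with $\|b\|_{B^{-1/4}_{2,\infty}}\le R$ and $f+\frac16\PP_{\ne0}(b^2)\in\mathcal K$. By tightness, $u_N-\Sol(\phi_N^*)\to0$ in probability in $H^{-6}_T$, for every $T$. The theorem now follows from the continuity of $\Sol$.
\end{proof}

\section{On the Szeg\H{o} equation}\label{SEC:5}

We prove Theorem \ref{THM:3}. Let $\al<\frac12$ and $\s=\s_N$. Put $z_n=a_ng_n$ for $0\le n\le N$ and $z_n=0$ for $n>N$. Let $\G=(z_{j+l})_{j,l\ge0}$ be the Hankel matrix of the datum. For the zero mode, the explicit formula of G\'erard--Grellier \cite{GG2} states that $\ft u_N(t,0)=(e^{-it\G\cj\G}\G)_{00}$. Therefore
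\begin{equation}\label{series}
M_N(\tau):=\ft u_N(\tau/\s,0)=\sum_{k\ge0}\frac{(-i\tau)^k}{k!}P_k,\qquad P_k=\s^{-k}\big((\G\cj\G)^k\G\big)_{00}.
\end{equation}
Set $c_{k,N}=\E[P_k\cj{g_0}]$ and $\eps_N=\s^{-1}\sum_{n\le N}a_n^3$. Then $\eps_N\to0$ for $\al>0$, while $1\le\eps_N\sim N^{-\al}$ for $\al\le0$.

\begin{lemma}\label{LEM:wick}
We have $0\le c_{k,N}\le(k+1)!$ and $\E|P_k-c_{k,N}g_0|^2\le(2k+1)!\,\eps_N^2$.
\end{lemma}

\begin{proof}
The polynomial $\s^kP_k$ is the sum of $z_{e_1}\cj{z_{e_2}}\cdots z_{e_{2k+1}}$ over the tuples with $e_1-e_2+\cdots+e_{2k+1}=0$ that satisfy certain inequalities. Each tuple occurs once. In Wick's formula for $c_{k,N}$ there are $(k+1)!$ pairings, each contributing a number in $[0,1]$.

In Wick's formula for $\E|P_k|^2$ there are $(2k+1)!$ pairings. Those with exactly one pair linking $P_k$ to $\cj{P_k}$ force the linking index to be zero, and together they contribute $c_{k,N}^2$. For a pairing with $2j+1\ge3$ links, we drop the inequalities. With $C(x)=\sum_{n\le N}a_n^2e^{inx}$, its contribution is at most
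\[
\s^{-2j}\int|C|^{2j+1}\le\s^{-2}\|C\|_{L^3}^3\le\eps_N^2
\]
by the Hausdorff--Young inequality.
\end{proof}

\begin{lemma}\label{LEM:coef}
The limits $c_k=\lim_Nc_{k,N}$ exist. They satisfy $c_0=1$, $c_1=2$, $c_2=4$, and
\[
c_4-8c_3+48=-12\gamma,
\]
where $\gamma$ is given by the formula in Theorem \ref{THM:3}.
\end{lemma}

\begin{proof}
By a \emph{balanced sum} we mean $\s^{-k}\sum z_{e_1}\cj{z_{e_2}}\cdots\cj{z_{e_{2k}}}$, taken over the tuples with alternating sum zero that satisfy a fixed finite system of homogeneous linear inequalities. In its expectation, each Wick pairing contributes the probability that the inequalities hold when the pairs receive independent indices with law $a_n^2/\s$. After division by $N$, this law converges to the density $(1-2\al)x^{-2\al}$ on $[0,1]$. So the expectation converges. In the second moment, a pairing that links the two factors imposes a nontrivial linear equation on the indices. Its contribution is at most $\max_na_n^2/\s=o(1)$. Hence every balanced sum converges in $L^2(\Omega)$ to a constant.

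Let $B$ be the matrix $\G\cj\G$ with its zeroth row and column removed, and put
\[
\mathfrak m_k=\s^{-k}\big((\G\cj\G)^k\big)_{00},\qquad
\mathfrak t_k=\s^{-k}\big(\operatorname{tr}(\G\cj\G)^k-\operatorname{tr}B^k\big).
\]
The first is a real balanced sum. The second is a sum over closed paths $(j_0,\dots,j_{2k-1})$ of nonnegative integers with $\min_{i\ \rm even}j_i=0$. Such a path is determined by the cyclic word $e_i=j_{i-1}+j_i$. A word with alternating sum zero comes from such a path exactly when its alternating sums over all cyclic intervals of odd length are nonnegative. Indeed, these sums are the numbers $j_i+j_l$ with $i$ even and $l$ odd. Thus $\mathfrak t_k$ is balanced too; call its limit $t_k$. For $k\le4$, the conditions on a word with nonnegative entries reduce to
\begin{equation}\label{tri}
e_i\le e_{i-1}+e_{i+1}\quad\text{for all }i\text{ modulo }2k .
\end{equation}

Cramer's rule gives $\sum_{k\ge0}\mathfrak m_kx^k=\exp(\sum_{k\ge1}\mathfrak t_kx^k/k)$ as formal series. Gaussian integration by parts in $g_0$ gives $c_{k,N}=\sum_{l=0}^k\E[\mathfrak m_l\mathfrak m_{k-l}]$. So the $c_k$ exist, and
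\begin{equation}\label{gen}
\sum_{k\ge0}c_kx^k=\exp\Big(2\sum_{k\ge1}t_kx^k/k\Big).
\end{equation}

It remains to compute $t_1,\dots,t_4$. Clearly $t_1=1$ and $t_2=2$. Let
\begin{gather*}
p_1=P(X>Y+Z),\qquad p_2=P\big(X>Y+\max(Z,W)\big),\\
p_3=P\big(\min(X,W)>Y+Z\big).
\end{gather*}
We record a pairing as a cyclic word in which paired positions carry the same letter. For $k=3$, the types $XXYYZZ$, $XYYXZZ$ and $XYZXYZ$ occur $2$, $3$ and $1$ times. Condition \eqref{tri} fails for them with probabilities $0$, $p_1$ and $3p_1$. So $t_3=6-6p_1$.

The $24$ pairings for $k=4$ are as follows.
\begin{center}\small
\begin{tabular}{cclc}
type & number & \eqref{tri} fails when & probability of failure\\ \hline
$XXYYZZWW$ & 2 & never & $0$\\[2pt]
$XYYXZZWW$ & 8 & $X>Y+\min(Z,W)$ & $2p_1-p_2$\\[2pt]
$XYYXZWWZ$ & 4 & $X>Y+Z$ or $Z>X+W$ & $2p_1$\\[2pt]
$XYZXYZWW$ & 8 & $X>Y+\min(Z,W)$, & $5p_1-2p_2-p_3$\\
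 & & or $Z>Y+\min(X,W)$, & \\
 & & or $Y>X+Z$ & \\[2pt]
$XWYXZYWZ$ & 2 & $|X-Z|>\min(Y,W)$, & $8p_1-4p_2-4p_3$\\
 & & or $|Y-W|>\min(X,Z)$ &
\end{tabular}
\end{center}
For the fourth type, the first two events meet in $\{\min(X,Z)>Y+W\}$, and the third is disjoint from them. For the fifth type, each event has probability $2(2p_1-p_2)$. Their intersection has probability $4p_3$, as one sees by fixing the signs of $X-Z$ and $Y-W$. Therefore
\[
t_4=24-80p_1+32p_2+16p_3 .
\]

By \eqref{gen}, $c_0=1$, $c_1=2$, $c_2=4$, $c_3=\frac13(16+2t_3)$ and $c_4=\frac12(c_3+8+2t_3+t_4)$. Hence
\[
c_4-8c_3+48=\tfrac12t_4-4t_3+12=-16\big(p_1-p_2-\tfrac12p_3\big).
\]
Finally, $p_1-p_2=P(Y+Z<X<Y+W)$ and $\frac12p_3=P(Y+Z<X<W)$. The difference of these two probabilities is $\frac34\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:3}]
We have $\sqrt{(2k+1)!}/k!\le2^k\sqrt{2k+1}$. So, by Lemma \ref{LEM:wick}, the series \eqref{series} divided by $1+\eps_N$ converges absolutely in $L^2(\Omega)$, uniformly in $N$ and in complex $|\tau|\le\frac13$.

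(a) Here $\eps_N\to0$, so Lemmata \ref{LEM:wick} and \ref{LEM:coef} give the stated convergence with $\chi(\tau)=\sum c_k(-i\tau)^k/k!$. The $c_k$ are real, and
\[
e^{2i\tau}\chi(\tau)=1+\tfrac i6(c_3-8)\tau^3+\tfrac1{24}(c_4-8c_3+48)\tau^4+O(\tau^5).
\]
Since $|\chi|^2$ is even on the real line, $|\chi(\tau)|^2=1-\gamma\tau^4+O(\tau^6)$. The event defining $\gamma$ is a nonempty open subset of $[0,1]^4$, so $\gamma>0$.

(b) Phase rotations and translations leave $|\ft u_N(t,0)|$ unchanged, and $\s_N\to\infty$. Either kind of convergence along a subsequence would therefore imply, along that subsequence,
\begin{equation}\label{contra}
\sup_{0\le\tau\le1/4}\big|\,|M_N(\tau)|-|g_0|\,\big|\to0\quad\text{in probability}.
\end{equation}
For $\al>0$, this contradicts (a).

Let $\al\le0$ and assume \eqref{contra}. The holomorphic functions
\[
\eps_N^{-2}\big(M_N(\tau)\cj{M_N(\cj\tau)}-|g_0|^2\big)
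\]
have suprema over $|\tau|\le\frac13$ that are bounded in $L^1(\Omega)$. They tend to zero in probability, uniformly on $[0,\frac14]$. By Montel's theorem and the identity theorem, their coefficients of $\tau^2$,
\[
\eps_N^{-2}\big(|P_1|^2-\operatorname{Re}(\cj{g_0}P_2)\big),
\]
tend to zero in probability. These are polynomials of degree six in Gaussians, bounded in $L^1(\Omega)$. By hypercontractivity they are uniformly integrable, so their means tend to zero. On the other hand, Wick's formula shows that the means equal
\[
\eps_N^{-2}\Big(2\s^{-2}\sum_{m+n\le N}a_m^2a_n^2a_{m+n}^2+c_{1,N}^2-c_{2,N}\Big).
\]
The first term in parentheses is comparable to $N^{-2\al}\sim\eps_N^2$, and $c_{1,N}^2-c_{2,N}\to0$ by Lemma \ref{LEM:coef}. So the means stay away from zero. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II}, Geom. Funct. Anal. 3 (1993).

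\bibitem{BO96} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996).

\bibitem{BT} N.~Burq, N.~Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I}, Invent. Math. 173 (2008).

\bibitem{CCR} A.~Chapouto, S.~Correia, J.~P.~Ramos, \emph{Gauge transform for the Korteweg--de Vries equation and well-posedness below the $H^{-1}$-scale}, arXiv:2601.15060.

\bibitem{GG1} P.~G\'erard, S.~Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{GG2} P.~G\'erard, S.~Grellier, \emph{An explicit formula for the cubic Szeg\H{o} equation}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{GP} P.~G\'erard, A.~Pushnitski, \emph{Unbounded Hankel operators and the flow of the cubic Szeg\H{o} equation}, Invent. Math. 232 (2023).

\bibitem{HA} M.~Hairer, \emph{Renormalisation in the presence of variance blowup}, arXiv:2401.10868.

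\bibitem{KM} T.~Kappeler, J.-C.~Molnar, \emph{On the well-posedness of the defocusing mKdV equation below $L^2$}, SIAM J. Math. Anal. 49 (2017); arXiv:1606.07052.

\bibitem{KT1} T.~Kappeler, P.~Topalov, \emph{Riccati map on $L^2_0(\T)$ and its applications}, J. Math. Anal. Appl. 309 (2005).

\bibitem{KT2} T.~Kappeler, P.~Topalov, \emph{Global well-posedness of mKdV in $L^2(\T,\R)$}, Comm. Partial Differential Equations 30 (2005).

\bibitem{KT3} T.~Kappeler, P.~Topalov, \emph{Global wellposedness of KdV in $H^{-1}(\T,\R)$}, Duke Math. J. 135 (2006).

\bibitem{KV} R.~Killip, M.~Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019).

\bibitem{KTz} H.~Koch, N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003).

\bibitem{LLOT} G.~Li, J.~Li, T.~Oh, N.~Tzvetkov, \emph{Probabilistic well-posedness of dispersive PDEs beyond variance blowup I: Benjamin--Bona--Mahony equation}, arXiv:2509.02344.

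\bibitem{LLLOT} G.~Li, J.~Li, S.~Liu, T.~Oh, N.~Tzvetkov, \emph{Probabilistic well-posedness of dispersive PDEs beyond variance blowup II: quadratic nonlinear wave equation}, arXiv:2611.30936.

\bibitem{MO1} L.~Molinet, \emph{A note on ill-posedness for the KdV equation}, Differential Integral Equations 24 (2011).

\bibitem{MO2} L.~Molinet, \emph{Sharp ill-posedness results for the KdV and mKdV equations on the torus}, Adv. Math. 230 (2012).

\bibitem{OH} T.~Oh, \emph{Remarks on nonlinear smoothing under randomization for the periodic KdV and the cubic Szeg\"o equation}, arXiv:1007.2074.

\bibitem{OH2} T.~Oh, \emph{Invariance of the white noise for KdV}, Comm. Math. Phys. 292 (2009).

\bibitem{OT} T.~Oh, N.~Tzvetkov, \emph{On probabilistic ill-posedness}, arXiv:2607.07628.

\bibitem{QV} J.~Quastel, B.~Valk\'o, \emph{KdV preserves white noise}, Comm. Math. Phys. 277 (2008).

\end{thebibliography}

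\end{document}
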